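# Stable Spinning Solitons of a Modified Non-Linear Schrödinger Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the modified non-linear Schrödinger (MNLS) equation in two dimensions has linearly stable spinning solitons of every winding number $N$. Each node-free soliton whose frequency exceeds a universal multiple of $N^2$ is stable against all linear perturbations. It is also non-linearly stable against perturbations that preserve a discrete rotational symmetry.

## I. Introduction

A non-topological soliton can be given angular momentum through a phase $\exp(i\omega t+iN\theta)$, as has been done for Q-balls [1]. Such a field is an excited state, so there is no general reason for it to be stable. It may break into fragments, and for $N\ge2$ its central vortex may split into unit vortices. For Schrödinger equations with a pure power non-linearity, instabilities were proved in [2]. Stable examples have been found numerically in the cubic-quintic model [3] and in non-local media [4].

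The MNLS equation is the continuum limit of certain electron-lattice models [5,6]. Its spinning and multi-node solitons were constructed numerically by Brihaye, Hartmann and Zakrzewski [7]. They found that normalised solutions require a coupling above a critical value, and they did not discuss stability. For the ground state ($N=0$) of this and related equations much has since been proved: orbital stability [8], sharp existence thresholds [9], uniqueness and non-degeneracy [10], and convergence to compactly supported limits [11]. We know of no stability result for $N\neq0$.

In this paper we prove stability for all $N$, with a condition that is uniform in $N$. The gradient energy of the model is that of a $\sigma$-model whose target is a paraboloid, and the vortex core is close to a holomorphic map in the sense of [12]. Splitting the core therefore costs almost no gradient energy, and the potential decides against it. We use the splitting modes as comparison functions, an idea we take from the work of Gustafson and Sigal on magnetic vortices [13]. Displacements of the core are controlled by combining energy and angular momentum, in the spirit of [14].

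Section II contains the model and the theorem. Section III deals with the existence and shape of the solitons, and Section IV with their stability. Section V gives our conclusions.

## II. Modified non-linear Schrödinger equation

The equation studied in [7] is
$$i\psi_t+\Delta\psi+ag\,\psi\,(|\psi|^2+b\,\Delta|\psi|^2)=0,\qquad x\in\mathbb R^2, \tag{1}$$
where $a,b>0$ depend on the lattice and $g>0$ is the coupling. Measuring $t$, $x$, $\psi$ in units of $b$, $\sqrt b$, $(agb)^{-1/2}$ gives
$$i\psi_t+\Delta\psi+(|\psi|^2+\Delta|\psi|^2)\psi=0. \tag{2}$$
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the real scalar product of $L^2(\mathbb R^2)$. Equation (2) conserves
$$M=\|\psi\|^2,\qquad E=\|\nabla\psi\|^2+\tfrac12\big\|\nabla|\psi|^2\big\|^2-\tfrac12\big\||\psi|^2\big\|^2 .$$
A solution of (1) with unit norm has $M=ag$.

A *node-free soliton* of winding number $N\ge1$ is a finite energy solution $e^{i\omega t}\Psi$ with $\Psi=\phi(r)e^{iN\theta}$ and $\phi>0$ for $r>0$. Put $\rho=\phi^2$. Linearising (2) with $\psi=e^{i\omega t}(\Psi+w)$ gives
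$$iw_t=\mathcal Lw:=Lw-2\Psi(\Delta+1)\,\mathrm{Re}(\bar\Psi w),\qquad L=-\Delta+\omega-\rho-\Delta\rho . \tag{3}$$
Let $Z$ be the real span of the symmetry modes $i\Psi,\partial_1\Psi,\partial_2\Psi$. We also define
$$d(\psi)^2=\min_{\gamma}\|\psi-e^{i\gamma}\Psi\|_{H^1}^2+\|\nabla(|\psi|^2-\rho)\|^2,\qquad M_N=\inf\frac{2\|\nabla\Psi\|^2\|\Psi\|^2}{\|\rho\|^2},$$
where the infimum runs over all non-zero real $\phi\in C_c^\infty(0,\infty)$. A field is called *$m$-symmetric* if $e^{-iN\theta}\psi$ has period $2\pi/m$ in $\theta$.

**Theorem.** *There are positive constants $C_0,C_1,c_1$ such that the following holds for every $N\ge1$.*

*(i) Let $\Psi$ be any node-free soliton with $\omega\ge C_0N^2$. There is a constant $C_\Psi$ such that every $H^1$ solution of (3) satisfies, for all $t$,*
$$\mathrm{dist}_{H^1}(w(t),Z)\le C_\Psi\|w(0)\|_{H^1},\qquad \|w(t)\|_{H^1}\le C_\Psi(1+|t|)\|w(0)\|_{H^1}.$$
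*In particular, the spectrum of $-i\mathcal L$ is purely imaginary.*

*(ii) For each $m\ge2$, the same $\Psi$ is, up to its phase, a strict local minimum of $E$ among $m$-symmetric fields of the same norm. Let $\psi(t)$ be an $m$-symmetric solution of (2) that conserves $M$ and $E$, with $\psi$ continuous in $H^1$ and $\nabla|\psi|^2$ continuous in $L^2$. If $d(\psi(0))$ is small enough, then $d(\psi(t))\le C_\Psi\, d(\psi(0))$ for as long as the solution exists.*

*(iii) A node-free soliton with given $M$ exists if and only if $M>M_N$. If $M\ge C_1N^2$, there is one with $\omega\ge C_0N^2$. If $M\le c_1N^2$, none is a local minimum of $E$ among 2-symmetric fields of the same norm.*

In the language of [7], the critical coupling of the node-free solutions is $M_N/a$, and stable normalised solutions exist for all $g\ge C_1N^2/a$.

Below, $\int$ without a differential means $\int\cdots\,r\,dr$. The constants $C,c>0$ are independent of $N$, of the soliton and of the angular sector, except in Section IV D.

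## III. Spinning solitons

### A. Ansatz

Following [15], put $h=\sqrt{1+2\rho}$ and $s=\int_0^\phi\sqrt{1+2y^2}\,dy$, so that $s'=h\phi'$. The profile equation is
$$\Delta s=\frac\phi h\Big(\omega-\rho+\frac{N^2}{r^2}\Big). \tag{4}$$
Define
$$U=\omega\rho-\tfrac12\rho^2,\qquad G(r)=\int_0^rU,\qquad \mathcal E=s'^2-\frac{N^2\rho}{r^2}-U .$$
Equation (4) gives $(r^2\mathcal E)'=-2rU$. Since the energy is finite, $r^2\mathcal E$ tends to zero at both ends. Hence
$$\mathcal E=-\frac{2G}{r^2},\qquad G(\infty)=0,\qquad \mathcal E'=\frac2r\Big(\frac{N^2\rho}{r^2}-s'^2\Big). \tag{5}$$
In particular $\omega>0$, so $\phi$ and its derivatives decay exponentially. Near the origin (4) is a perturbation of $\Delta s=N^2s/r^2$, so $\phi=O(r^N)$ and $\phi'=O(r^{N-1})$. Elliptic regularity then makes $\Psi$ smooth.

Combining $G(\infty)=0$ with $\langle L\Psi,\Psi\rangle=0$ gives
$$\|\nabla\Psi\|^2+\|\nabla\rho\|^2=\tfrac12\|\rho\|^2=\omega M. \tag{6}$$
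We shall also use
$$\kappa=\frac{rs'}\phi,\qquad f_\pm=s'\pm\frac{N\phi}r=\frac\phi r(\kappa\pm N),\qquad f_+f_-=U+\mathcal E .$$

### B. Existence

We adapt the argument used for $N=0$ in [8,9]. By (6), every soliton has $\|\nabla\Psi\|^2<\frac12\|\rho\|^2$, so $M>M_N$.

Conversely, let $M>M_N$ and minimise $E$ over fields $\phi(r)e^{iN\theta}$ with this $M$. Some such field has $\|\nabla\Psi\|^2<\frac12\|\rho\|^2$. Replacing it by $\lambda\Psi(\lambda x)$ with small $\lambda$ makes $E$ negative. The Nash inequality $\|\rho\|^2\le CM\|\nabla\rho\|$ bounds minimising sequences, and the embedding of radial $H^1$ functions in $L^4$ is compact. A weak limit is thus non-zero and has energy at most the infimum.

If the limit had lost norm, stretching it would restore the norm, preserve the gradient terms and increase $\|\rho\|^2$. This is impossible. So there is a minimiser $\phi\ge0$. It solves (4) and is positive by uniqueness for this ODE.

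Finally, fix a normalised $\phi_0\in C_c^\infty(0,\infty)$ with $\|\nabla\phi_0^2\|<\|\phi_0^2\|$. The trial function $\sqrt M\phi_0$ gives $E\le CN^2M-cM^2$, while (6) gives $E\ge-\omega M$. Hence the minimiser has $\omega\ge cM-CN^2$. This proves the first two claims of (iii).

### C. Behaviour at large frequency

Our small parameter is $\epsilon=N/\sqrt\omega$. All limits are taken along arbitrary sequences of node-free solitons with $\epsilon\to0$. Let $R$ be the first positive zero of $J_1$, and put
$$\alpha=1/|J_0(R)|,\qquad \bar u=1+\alpha J_0(r),\qquad r_0=\epsilon^{1/4}.$$
The tabulated values are $R=3.8317\ldots$ and $\alpha=2.48\ldots$. The function $\bar u$ on $[0,R]$ is the optimiser of the Nash inequality [16].

**Lemma 1.** *For small $\epsilon$:*

*(a) $\rho\le C\omega$, $|\mathcal E|\le C\omega^2$ and $|f_-|\le C\omega$.*

*(b) For $r\le\epsilon^2$, $\kappa=N(1+O(r^2/\epsilon^2))$ and $|\mathcal E|\le C\omega\rho h/N$.*

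*(c) $\rho/\omega\to\bar u$ uniformly on $[\epsilon^2,R]$, and in $C^1$ on compact subsets of $(0,R)$.*

*(d) $\phi'<0$ on $[r_0,\infty)$. Let $r_\omega$ and $r_e$ be the points of this interval where $\rho=\omega$ and $\rho=1$. Then $r_e\to R$ and*
$$-\phi'/\phi\ge\sqrt{\omega/2}\,\big/h\qquad\text{for } r\ge r_\omega. \tag{7}$$

*Proof.* Put $\chi=\sqrt2\phi/h<1$ and $u=\sqrt2s/\omega$. Then $0\le\sqrt2s-\rho\le\sqrt{2\rho}$ and
$$\Delta u=\chi\,(1-\rho/\omega+\epsilon^2/r^2). \tag{8}$$

*The maximum.* Let $\rho$ attain its maximum $\rho_M$ at $r_M$. By (4), $\rho_M\ge\omega+N^2/r_M^2$. Suppose that $\rho_M/\omega\to\infty$, and put $v=\sqrt2s/\rho_M$. Then
$$v'(r)=\frac1{r\rho_M}\int_{r_M}^r\chi\,\Big(\omega-\rho+\frac{N^2}{t^2}\Big)t\,dt\qquad(r\ge r_M).$$
The last term contributes at most $N^2/(\rho_Mr_M)\le\epsilon$, and the rest is uniformly Lipschitz. So a subsequence of $v(r_M+x)$ converges locally in $C^1$ to a function $v\ge0$ with $v(0)=1$, $v'(0)=0$. Up to its first zero this function solves $v''+v'/(x+x_0)+v=0$, with $x_0\in[0,\infty]$. Such a solution has a simple zero, which a non-negative $C^1$ function cannot have. Hence $\rho\le C\omega$.

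Now (5) gives $|\mathcal E|\le C\omega^2$. Integrating $\mathcal E'\le2N^2\rho_M/r^3$ to infinity gives $\mathcal E\ge-N^2\rho_M/r^2$. Therefore
$$G\le C\epsilon^2\omega^2,\qquad |u'|\le C(1+\epsilon/r). \tag{9}$$

*The centre.* By (4), $\phi$ initially increases. While it does, $|U|+|\mathcal E|\le C\omega\rho$, and so
$$\kappa^2-N^2=r^2(U+\mathcal E)/\rho=O(\omega r^2).$$
Thus $\kappa\ge N/2$ on an interval $(0,c_0\epsilon]$. Substituting $\rho\,dr=rh\,d\rho/(2\kappa)$ in $G$ completes (b). On this interval $f_-^2\le|f_+f_-|\le C\omega^2$, and beyond it (9) bounds $f_-$. This completes (a).

*The limit.* Let $r_1$ be the first point with $\rho=\omega$. If $r_1\ge2\epsilon$, the bound on $u'$ gives $G(r_1)\ge c\,\omega^2r_1\min(r_1,1)$. So $r_1\le C\epsilon$ by (9), and $\rho\ge\omega$ somewhere in $[c_0\epsilon,C\epsilon]$.

By (8) and (9), a subsequence of $u$ converges to a Lipschitz function $u_\infty\ge0$ with $u_\infty(0)\ge1$. The convergence is uniform on $[c_0\epsilon,R]$ and locally $C^1$ on $(0,\infty)$. Up to its first zero, $u_\infty=1+\alpha'J_0$ for some constant $\alpha'$.

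By (9), $\int_0^r(u_\infty-u_\infty^2/2)\le0$, which forces $\alpha'\ge1$. If $\alpha'>\alpha$, then $u_\infty$ has a simple zero, which is impossible. If $\alpha'<\alpha$, then $u_\infty'(R)=0$ and $0<u_\infty(R)<1$. This gives $\mathcal E(R)\le-c\omega^2$, contrary to (5) and (9). So $\alpha'=\alpha$. The oscillation of $u$ on $[\epsilon^2,\epsilon]$ is $O(\epsilon|\log\epsilon|)$, and (c) follows.

*The tail.* On $[\epsilon,1]$ we have $\rho\ge2\omega$. Integrating (8) from $\epsilon$ gives $ru'\le C\epsilon-r^2/4$, which is negative on $[r_0,1]$.

Suppose that $\phi$ has a critical point beyond $1$. By (c), the first one lies beyond $R-o(1)$ and has $\rho=o(\omega)$. There $\mathcal E<0$, so $G>0$. By (4), $\phi$ then increases until $\rho=\omega$. Since $|u'|\le C$, this raises $G$ by at least $c\omega^2$, contrary to (9). So $\phi'<0$ on $[r_0,\infty)$.

For $r\ge r_\omega$ we have $G=-\int_r^\infty U<0$. Hence $s'^2>U\ge\omega\rho/2$, which is (7). It implies
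$$\phi\ge1+\sqrt{\omega/6}\,(r_e-r)\ \text{ on }[r_\omega,r_e],\qquad \phi\le e^{-\sqrt{\omega/6}\,(r-r_e)}\ \text{ on }[r_e,\infty). \tag{10}$$
Together with (c), this gives $r_e\to R$. ∎

## IV. Stability

### A. Ansatz for the perturbations

With $\sigma=\mathrm{Re}(\bar\Psi w)$, the energy of a perturbation is
$$Q(w)=\langle\mathcal Lw,w\rangle=\langle Lw,w\rangle+2\|\nabla\sigma\|^2-2\|\sigma\|^2.$$
For $l\ge1$, the sector $l$ is spanned by the fields
$$w=e^{iN\theta}\big(p(r)\cos l\theta+iq(r)\sin l\theta\big),\qquad p,q\ \text{real},$$
and their rotations by $\pi/2l$. The sector $l=0$ consists of the fields $e^{iN\theta}(p+iq)$. Different sectors, and the two copies within a sector, are orthogonal for $Q$ and for $\mathcal J=-i\partial_\theta-N$.

We choose
$$\Omega=\sqrt\omega\ \text{ for } l=1,\qquad \Omega=0\ \text{ otherwise}.$$
Put $\xi=hp$. Using (4), one finds that $Q(w)-\Omega\langle\mathcal Jw,w\rangle$ equals $\pi T_l$ (or $2\pi T_0$), where
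$$T_l=\int\Big[\xi'^2+q'^2+\frac{l^2}{r^2}(\xi^2+q^2)+V_1\xi^2+V_2q^2+2W\xi q\Big],$$
$$V_1=\frac{\omega+1+\rho+N^2/r^2}{h^4}-1,\qquad V_2=\frac{\Delta\phi}\phi=\frac{\omega-\rho+N^2/r^2-2\phi'^2}{h^2},\qquad W=\frac1h\Big(\frac{2Nl}{r^2}-\Omega\Big).$$

**Proposition.** *For small $\epsilon$:*

*(a) $T_l>0$ for all $l\ge2$ and all non-zero $(\xi,q)$.*

*(b) $T_1>0$ for all non-zero $(\xi,q)$ with $\xi(R/\sqrt2)=0$.*

*(c) $T_0>0$ when $\langle\Psi,w\rangle=0$, unless $w\in\mathbb R\,i\Psi$.*

For (a) and (b) we take $\xi,q\in C_c^\infty(0,\infty)$ and bound $T_l$ below by $\int\nu\,(\xi^2+q^2)$ with a positive weight $\nu$. This suffices, because a point has zero capacity and so these pairs are dense in each sector of $H^1$. We split $T_l=T_l^{\rm in}+T_l^{\rm out}$ at $r_0$, and fix $\delta=1/100$.

### B. The core

**Lemma 2.** *For small $\epsilon$ and every $l\ge1$, there is a positive function $\nu$ such that*
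$$T_l^{\rm in}\ge(1-2\delta)\,(\xi^2+q^2)(r_0)+\int_0^{r_0}\nu\,(\xi^2+q^2).$$

*Proof.* Put $\eta_\pm=(\xi\pm q)/\sqrt2$, $V=(V_1+V_2)/2$ and
$$D=\frac{V_1-V_2}2=\frac{\mathcal E+\rho^2/2}{h^4}-\frac\rho{h^2}.$$
The integrand of $T_l$ becomes
$$\sum_\pm\big[\eta_\pm'^2+(l^2/r^2+V\pm W)\eta_\pm^2\big]+2D\eta_+\eta_- .$$
For any continuous, piecewise $C^1$ function $\beta$, expanding $(\eta'-\beta\eta/r)^2\ge0$ gives
$$\int_0^{r_0}\eta'^2\ge\beta(r_0)\eta(r_0)^2-\int_0^{r_0}\frac{r\beta'+\beta^2}{r^2}\,\eta^2 .$$
We apply this with $\beta_+=1-\delta$ and $\beta_-=-l+N/h+z$, where $z(r)$ is still to be chosen. The remaining potential is $P_+\eta_+^2+P_-\eta_-^2+2D\eta_+\eta_-$, with
$$P_+=\frac{l^2-(1-\delta)^2}{r^2}+V+W,$$
$$P_-[z]=V_0+\frac\Omega h+\frac{2(l-N/h)z-rz'-z^2}{r^2},\qquad V_0=\frac{(1+\rho)(\omega-\rho)-f_-^2}{h^4}-\frac\rho{h^2}. \tag{11}$$
It suffices to arrange that $P_+>0$, $P_->D^2/P_+$ and $\beta_-(r_0)\ge1-2\delta$.

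For $l=1$ let $r_a=\epsilon^2$. For $l\ge2$ let $r_a<\epsilon^2$ be the first point where $\rho=\omega/2$.

*The interval $(0,r_a]$.* Lemma 1 gives $|D|\le C\sqrt\omega/(\epsilon h)$. Since $V=V_1-D\ge-1-|D|$ and $r\le\epsilon^2$, we get
$$P_+\ge\frac N{r^2h},\qquad \frac{D^2}{P_+}+\Big|\frac{Df_-}{f_+}\Big|\le C\,\frac{r^2}{\epsilon^3}\frac{\sqrt\omega}h\le C\epsilon\frac{\sqrt\omega}h. \tag{12}$$
From (4),
$$\frac{rf_+'}{f_+}=-1+\frac Nh+z_0,\qquad z_0=\frac{r^2(\omega-\rho)}{h(\kappa+N)}.$$
Translation invariance, in the form $\mathcal L\partial_1\Psi=0$, gives
$$\Big(-\Delta+\frac1{r^2}+V-\frac{2N}{r^2h}\Big)f_+=-Df_- .$$
These two identities and the $l$-dependence in (11) yield
$$P_-[z_0]=\frac\Omega h+\frac{2(l-1)z_0}{r^2}-\frac{Df_-}{f_+}. \tag{13}$$

For $l\ge2$ take $z=z_0$. Then $z_0/r^2\ge\sqrt\omega/(6\epsilon h)$, so $P_->D^2/P_+$ by (12) and (13).

For $l=1$ take $z=z_0+z_1$, where
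$$z_1=\frac{2\gamma N\sqrt\omega\,\rho}{f_+^2}=\frac{2\gamma N\sqrt\omega\,r^2}{(\kappa+N)^2},\qquad\gamma=0.97 .$$
Since $r\rho'=2\kappa\rho/h$, this lowers $P_-$ by
$$\frac{(f_+^2z_1)'}{rf_+^2}+\frac{z_1^2}{r^2}=\gamma\frac{\sqrt\omega}h\,\frac{4N\kappa}{(\kappa+N)^2}+O(\epsilon^2)\le(\gamma+C\epsilon^2)\frac{\sqrt\omega}h .$$
As $\Omega=\sqrt\omega$ and $\gamma<1$, we again have $P_->D^2/P_+$. By Lemma 1(c),
$$z(r_a)=\frac{r_a^2}{2\epsilon}\Big(\gamma-\frac\alpha{\sqrt{2+2\alpha}}+o(1)\Big),$$
and $\alpha/\sqrt{2+2\alpha}<0.95$. So for every $l\ge1$,
$$c\,r_a^2/\epsilon\le z(r_a)\le C\,r_a^2/\epsilon. \tag{14}$$

*The interval $[r_a,r_0]$.* Here $\rho\ge\omega/2$. Thus $N/h\le\epsilon$, and $D$, $V_0$ and $\Omega/h$ are bounded. In particular $P_+\ge1$. Continue $z$ as the solution of
$$rz'=z(\lambda-z),\qquad\lambda=(2-\delta)l.$$
Then $z=\lambda y/(1+y)$, where $y$ is a multiple of $r^\lambda$ and $\lambda y\ge z(r_a)(r/r_a)^\lambda$. By (14),
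$$\lambda y\ge c\,\epsilon^{2\delta-1}r^2\quad(l=1),\qquad \lambda y\ge c\,\epsilon^{-1}r^2(r/r_a)^{\lambda-2}\quad(l\ge2).$$
Hence $z/r^2\to\infty$ uniformly on this interval, and $y(r_0)\to\infty$. Both limits are uniform in $l$, because $r_0/r_a\ge\epsilon^{-7/4}$. By (11),
$$P_-\ge(\delta l-2\epsilon)\,z/r^2-C>D^2/P_+ .$$
Finally, $\beta_-(r_0)\ge(1-\delta-o(1))\,l\ge1-2\delta$. ∎

### C. The outer region

We first eliminate $q$. Write $q=\phi v$. Since $\phi'(r_0)<0$, an integration by parts gives
$$\int_{r_0}^\infty(q'^2+V_2q^2)\ge\int_{r_0}^\infty\rho v'^2. \tag{15}$$
Let $\vartheta=\max(1,r/5)$. Expanding $\rho(v'-\vartheta v/r)^2\ge0$ gives
$$\int_{r_0}^\infty\rho\Big(v'^2+\frac{v^2}{r^2}\Big)\ge-q(r_0)^2+\int_{r_0}^\infty\mu_0q^2,\qquad \mu_0=\frac{\vartheta|\rho'|}{r\rho}+\frac{1-\vartheta^2-r\vartheta'}{r^2}. \tag{16}$$
By Lemma 1(d), $\mu_0>0$, and $\mu_0\ge c\sqrt\omega/h$ for $r\ge r_\omega$. Define
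$$\mu=(1-2\delta)\mu_0+\frac\delta{r^2},\qquad F_1=\frac\omega{h^2\mu},\qquad F_0=F_2=0.$$
Then $F_1\le C\sqrt\omega/h$. Locally uniformly on $(0,R)$, $F_1$ tends to a limit
$$F_{1,\infty}\le\frac{r}{2(1-2\delta)\,\alpha J_1(r)}. \tag{17}$$
For $l=0,1,2$ put
$$\|\xi\|_*^2=\int\Big[\xi'^2+\Big(\frac{l^2}{r^2}+\frac\omega{h^4}+1\Big)\xi^2\Big],\qquad A_l(\xi)=\|\xi\|_*^2-\int(2+F_l)\xi^2 .$$
The integrals run over $(0,\infty)$ for $l=0$ and over $(r_0,\infty)$ otherwise.

We need the Hardy inequality
$$\int_{r_0}^\infty\frac\omega{h^2}\xi^2\le C\|\xi\|_*^2. \tag{18}$$
It is immediate on $[r_0,r_\omega]$, where $h^2\ge\omega$, and on $[r_e,\infty)$, where $h^2\le3$. The latter bound also gives $\xi(r_e)^2\le C\omega^{-1/2}\|\xi\|_*^2$. On $[r_\omega,r_e]$, (10) gives $\omega/h^2\le C(r_e-r+\omega^{-1/2})^{-2}$. The ordinary Hardy inequality, applied to $\xi-\xi(r_e)$, then completes (18).

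**Lemma 3.** *For small $\epsilon$, $A_l(\xi)\ge c\|\xi\|_*^2$ in each of the following cases: $l=0$ and $\int\chi\xi=0$; $l=1$ and $\xi(R/\sqrt2)=0$; $l=2$.*

*Proof.* Otherwise there is a sequence with $\epsilon\to0$, $\|\xi\|_*=1$ and $\limsup A_l\le0$. A subsequence converges weakly in $H^1_{\rm loc}(0,\infty)$. Its limit vanishes for $r\ge R$, because $\omega/h^4\to\infty$ for $r>R$.

No part of $\int(2+F_l)\xi^2$ is lost in the limit. For $r\ge R-\tau$ we have $h/\sqrt\omega\le C\tau+o(1)$, so by (18) this region contributes at most $C\tau+o(1)$. Near the origin we use the bound on $\int\xi^2/r^2$ if $l\ge1$, and Rellich's theorem if $l=0$. The limit $\xi$ is therefore non-zero, has $\xi(R)=0$, and satisfies
$$\int_0^R\Big[\xi'^2+\Big(\frac{l^2}{r^2}-1-F_{l,\infty}\Big)\xi^2\Big]\le0. \tag{19}$$

For $l=2$ this is impossible, since $J_1$ is the Dirichlet ground state of $-\Delta+r^{-2}$ on $(0,R)$, with eigenvalue 1.

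For $l=0$, (10) shows that $\chi$ tends in $L^2$ to the indicator function of the disc $r<R$. So $\xi$ has mean zero. As in [16], the first non-zero radial Neumann eigenvalue of this disc is 1, with eigenfunction $J_0$. Hence (19) makes $\xi$ a multiple of $J_0$, contrary to $\xi(R)=0$.

For $l=1$ we claim that $\xi(R/\sqrt2)=0$ implies
$$\int_0^R\Big[\xi'^2+\Big(\frac1{r^2}-1\Big)\xi^2\Big]\ge\frac8{\alpha R^2}\int_0^R\frac r{J_1}\xi^2. \tag{20}$$
Since $R^2<16(1-2\delta)$, this contradicts (17) and (19).

To prove (20), let $x=r^2/R^2$ and use the product formula
$$J_1=\frac r2(1-x)\Pi(x),\qquad\Pi(x)=\prod_{k\ge2}\Big(1-\frac{xR^2}{j_{1,k}^2}\Big),$$
where $j_{1,k}$ are the zeros of $J_1$. The function $\Pi$ decreases from $1$ to $\Pi(1)=-J_1'(R)=1/\alpha$. Comparing factors shows that $\Pi(1/2)^2\ge\Pi(1)$. With $\xi=J_1Y$, inequality (20) reads
$$\int_0^1x^2(1-x)^2\Pi^2Y_x^2\,dx\ge\frac4\alpha\int_0^1x(1-x)\Pi\,Y^2\,dx,\qquad Y(\tfrac12)=0 .$$
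Let $Y_0=\big|\int_{1/2}^x\Pi^{-2}dx\big|$. The properties of $\Pi$ give $\Pi Y_0\le\alpha|x-\frac12|$. So on each side of $x=\frac12$,
$$-\big(x^2(1-x)^2\Pi^2\,\partial_xY_0\big)_x=4x(1-x)\big|x-\tfrac12\big|\ge\frac4\alpha\,x(1-x)\Pi\,Y_0 .$$
Thus $Y_0$ is a positive supersolution on both intervals. This proves the inequality for test functions, and by density in general. ∎

*Proof of the Proposition.* We use $V_1\ge\omega/h^4-1$ throughout. For $r\ge r_0$ we also have $N^2/(r^2h^2)\le\epsilon^{3/2}\omega/h^2$, which is controlled by (18).

For $l\ge2$, combine (15) with
$$2|W\xi q|\le\frac{l^2q^2}{2r^2}+\frac{8N^2\xi^2}{r^2h^2}.$$
This gives
$$T_l^{\rm out}\ge A_2(\xi)-C\epsilon^{3/2}\|\xi\|_*^2+2\int_{r_0}^\infty q^2/r^2 .$$
Lemmas 2 and 3 now give (a).

For $l=1$, use (15), apply (16) to the fraction $1-2\delta$ of its left side, and estimate
$$2|W\xi q|\le\mu q^2+F_1\xi^2+\frac{\delta q^2}{2r^2}+\frac{8N^2\xi^2}{\delta r^2h^2}.$$
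This gives
$$T_1^{\rm out}\ge-(1-2\delta)q(r_0)^2+A_1(\xi)-C\epsilon^{3/2}\|\xi\|_*^2+\frac\delta2\int_{r_0}^\infty q^2/r^2 .$$
Lemma 2 compensates the boundary term, and Lemma 3 gives (b).

For $l=0$ we have $T_0\ge A_0(\xi)+\int\rho v'^2$. The condition $\langle\Psi,w\rangle=0$ is $\int\chi\xi=0$, so Lemma 3 gives (c). ∎

### D. Proof of the theorem

Choose $C_0$ so large that the Proposition applies and $\omega>1$. Constants may now depend on $\Psi$.

**Linear stability.** For large $K$, the form $Q+K\|\cdot\|^2$ is an equivalent scalar product on $H^1$. The operator $-i(\mathcal L+K)$ is skew-adjoint for it, so (3) generates a group on $H^1$. This group preserves the sectors and conserves $Q$ and $\langle\Psi,w\rangle$. In the sector $l=1$ it also conserves $\langle\mathcal Jw,w\rangle$.

The form $Q$ is a coercive form plus a weakly continuous one. So is $Q-\Omega\langle\mathcal J\cdot,\cdot\rangle$ in the sector $l=1$, where $|\langle\mathcal Jw,w\rangle|\le\|w\|^2$ and $\Omega<\omega$. For such forms, strict positivity on a closed subspace implies coercivity there. Since $\mathcal L(i\Psi)=0$, parts (a) and (c) of the Proposition give, for large $K$,
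$$Q(w)+K\langle\Psi,w\rangle^2\ge c\,\mathrm{dist}_{H^1}(w,\mathbb R\,i\Psi)^2 \tag{21}$$
whenever $w$ has no component with $l=1$. The left side is conserved. Moreover $\frac d{dt}\langle i\Psi,w\rangle=-\langle\mathcal L\Psi,w\rangle$ is bounded by a multiple of the distance in (21). This proves (i) for such $w$.

In the sector $l=1$ we use the identities
$$\mathcal L\partial_j\Psi=0,\qquad\mathcal L(ix_j\Psi)=-2i\partial_j\Psi,\qquad\mathcal J\partial_1\Psi=i\partial_2\Psi,\qquad\mathcal J(ix_2\Psi)=x_1\Psi .$$
They show that $\zeta=\partial_1\Psi-\frac i2\Omega x_2\Psi$ satisfies
$$(\mathcal L-\Omega\mathcal J)\zeta=\tfrac12\Omega^2x_1\Psi,\qquad\langle x_1\Psi,\zeta\rangle=-M/2 .$$
So $T_1(\zeta)<0$, and the $T_1$-orthogonal complement of $\zeta$ is given by $\langle x_1\Psi,w\rangle=0$. By part (b) of the Proposition, $T_1$ cannot be non-positive on a two-dimensional space. It is therefore strictly positive on this complement. The same holds for the rotated copy, with $x_2$ in place of $x_1$.

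Put $X_j=\langle x_j\Psi,w\rangle$ and $\mathcal P_j=\langle i\partial_j\Psi,w\rangle$. Then $\dot X_j=-2\mathcal P_j$ and $\dot{\mathcal P}_j=0$. On the invariant subspace $X=\mathcal P=0$, the conserved form $Q-\Omega\langle\mathcal J\cdot,\cdot\rangle$ is coercive, so solutions there are bounded.

Any solution in this sector is brought into that subspace by subtracting multiples of the exact solutions $\partial_j\Psi$ and $ix_j\Psi-2t\partial_j\Psi$. Indeed, $X_j(\partial_k\Psi)=\mathcal P_j(ix_k\Psi)=-\frac12M\delta_{jk}$ and $X_j(ix_k\Psi)=0$. These exact solutions grow at most linearly and stay at bounded distance from $Z$. This proves (i).

**Non-linear stability.** Let $\psi=\Psi+w$ be $m$-symmetric. Then $w$ contains only sectors with $l$ divisible by $m$, so (21) applies. After a phase rotation we may assume that $w$ is $H^1$-orthogonal to $i\Psi$ and realises the minimum in $d(\psi)$.

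Put $\tau=|\psi|^2-\rho=2\sigma+|w|^2$, $S=E+\omega M$ and
$$\Lambda(\psi)=S(\psi)-S(\Psi)+K\big(M(\psi)-M(\Psi)\big)^2.$$
Since $L\Psi=0$, we have the exact identity
$$S(\psi)-S(\Psi)=\langle Lw,w\rangle+\tfrac12\|\nabla\tau\|^2-\tfrac12\|\tau\|^2. \tag{22}$$
Thus $\Lambda\le Cd^2$ for small $d$. We claim that also $\Lambda\ge cd^2$.

If not, take a sequence with $d\to0$ and $\limsup\Lambda/d^2\le0$, and let $w/d\rightharpoonup w_\infty$ in $H^1$. Then $\tau/d\to2\,\mathrm{Re}(\bar\Psi w_\infty)$ strongly in $L^2$ and weakly in $H^1$. Lower semicontinuity in (22) gives
$$Q(w_\infty)+4K\langle\Psi,w_\infty\rangle^2\le0.$$
So $w_\infty=0$ by (21). All terms of $\Lambda/d^2$ that can be negative then tend to zero, while the others remain bounded below by a positive constant. This is a contradiction.

The bound $\Lambda\ge cd^2$ gives strict local minimality. Since $\Lambda$ is conserved and $d(\psi(t))$ is continuous, (ii) follows.

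**Small norm.** It remains to prove the last claim of (iii), with constants again independent of $\Psi$. By (6) and the Nash inequality, $\|\rho\|\le CM$. Hence
$$\tfrac23\rho^{3/2}\le\int_0^\infty\phi|\rho'|\,dr\le\frac{\|\nabla\Psi\|\,\|\nabla\rho\|}{2\pi N}\le\frac{CM^2}N .$$
If $M\le c_1N^2$ with $c_1$ small, then $\rho\le N^2/4$. The perturbation $w=\Psi(\cos2\theta-iN\sin2\theta)$ is 2-symmetric and orthogonal to $\Psi$. Using (6),
$$Q(w)\le\pi\int\frac\rho{r^2}\,(4-6N^2+8\rho)-\omega M<0 .$$
So $\Psi$ is not a local minimum at fixed norm. ∎

## V. Conclusions

The node-free spinning solitons found numerically in [7] exist for every winding number, exactly above the coupling $M_N/a$. They are linearly stable once $\omega\ge C_0N^2$, and such solitons exist for all $g\ge C_1N^2/a$. In this regime a multiple vortex at the centre has no splitting instability, however large $N$ is.

The order $N^2$ is optimal for the minimum property in (ii). A trial ring of radius $N$ and unit width shows that $M_N\le CN$. For large $N$ there is thus a wide range $M_N<M\le c_1N^2$ in which solitons exist but are saddle points. We have not proved that they are linearly unstable there. Our argument uses compactness and gives no numerical value for $C_0$.

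Two further questions remain open. One is the stability of the multi-node solutions. The other is non-linear stability without any symmetry, which need not follow from (i), since linearly stable vortices can be destabilised slowly by radiation [17].

## References

[1] M. S. Volkov and E. Wöhnert, Phys. Rev. D **66**, 085003 (2002).

[2] T. Mizumachi, Adv. Differential Equations **12**, 241 (2007).

[3] R. L. Pego and H. A. Warchall, J. Nonlinear Sci. **12**, 347 (2002).

[4] A. I. Yakimenko, Yu. A. Zaliznyak and Yu. S. Kivshar, Phys. Rev. E **71**, 065603 (2005).

[5] L. Brizhik, A. Eremko, B. Piette and W. J. Zakrzewski, Nonlinearity **16**, 1481 (2003).

[6] B. Hartmann and W. J. Zakrzewski, Phys. Rev. B **68**, 184302 (2003).

[7] Y. Brihaye, B. Hartmann and W. J. Zakrzewski, Phys. Rev. D **69**, 087701 (2004); hep-th/0308155.

[8] M. Colin, L. Jeanjean and M. Squassina, Nonlinearity **23**, 1353 (2010).

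[9] L. Jeanjean and T. Luo, Z. Angew. Math. Phys. **64**, 937 (2013).

[10] F. Genoud and S. Rota Nodari, arXiv:2407.16179.

[11] L. Jeanjean, J. Zhang and X. Zhong, arXiv:2501.03845.

[12] A. A. Belavin and A. M. Polyakov, JETP Lett. **22**, 245 (1975).

[13] S. Gustafson and I. M. Sigal, Commun. Math. Phys. **212**, 257 (2000).

[14] M. Grillakis, J. Shatah and W. Strauss, J. Funct. Anal. **74**, 160 (1987); **94**, 308 (1990).

[15] M. Colin and L. Jeanjean, Nonlinear Anal. **56**, 213 (2004).

[16] E. A. Carlen and M. Loss, Int. Math. Res. Not. **1993**, 213.

[17] S. Cuccagna and M. Maeda, arXiv:1508.03146.
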